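\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\renewcommand{\phi}{\varphi}
\renewcommand{\theta}{\vartheta}
\newcommand{\norm}[1]{\left\|#1\right\|}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Gap filling at small angle grain boundaries]{A Short Proof of Gap Filling at Small Angle Grain Boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be a periodic potential on $\R^2$, and let $V_\theta$ be obtained from $V$ by a rotation through the angle $\theta$ in the left half-plane. Hempel and Kohlmann showed that the spectrum of $-\Delta+V_\theta$ fills the gaps of $-\Delta+V$ as $\theta\downarrow0$. We give a short proof which uses the min-max principle, the intermediate value theorem and one cut-off function. It needs neither Floquet theory nor ergodic theory, and it makes no use of the gap. The same argument applies to bounded measurable potentials, gives the rate $O(\sqrt\theta)$ for Lipschitz potentials, and yields a lower bound for the density of surface states at all small angles.
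\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Where two grains of a crystal meet with slightly different orientations, an electron may have energies that are forbidden in either grain. Hempel and Kohlmann \cite{HK2} studied this effect in the following model. Let $V\colon\R^2\to\R$ be continuous and $\Z^2$-periodic, and put
\begin{equation}\label{Vtheta}
V_\theta(x,y):=\begin{cases}V(x,y),&x\ge0,\\ V(M_{-\theta}(x,y)),&x<0,\end{cases}
\qquad
M_\theta:=\begin{pmatrix}\cos\theta&-\sin\theta\\ \sin\theta&\cos\theta\end{pmatrix}.
\end{equation}
The perfect crystal and the crystal with a grain boundary are described by
\[
H:=-\Delta+V\qquad\text{and}\qquad R_\theta:=-\Delta+V_\theta,
\]
which are self-adjoint in $L_2(\R^2)$ on the Sobolev space $W^{2,2}(\R^2)$. We write $E_0:=\inf\sigma(H)$. The purpose of this note is to give a short proof of the following result.

\begin{theorem}\label{main}
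Let $E_0<a<b<\infty$. For every $\eps>0$ there is $\theta_\eps\in(0,\pi/2)$ such that
\[
\sigma(R_\theta)\cap(E-\eps,E+\eps)\ne\emptyset
\qquad\text{for all }E\in(a,b)\text{ and all }0<\theta<\theta_\eps.
\]
\end{theorem}

\begin{remarks}
$(i)$ The main theorem of \cite{HK2} (Theorem 0.1; we follow the numbering of the arXiv version) is the case where $V$ is Lipschitz-continuous and $(a,b)$ is a gap of $H$ with $a>\inf\sigma_{\rm ess}(H)$. Gaps are the case of interest, but our proof does not distinguish them from bands.

$(ii)$ Continuity of $V$ is assumed only for convenience. Section \ref{ext} shows that $V\in L_\infty(\R^2)$ is enough.
\end{remarks}

We keep the key observation of \cite{HK2}: for small $\theta$, suitable parts of the grain boundary look like the translational dislocation
\begin{equation}\label{Wl}
W_\ell(x,y):=\begin{cases}V(x,y),&x\ge0,\\ V(x+\ell,y),&x<0,\end{cases}
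\qquad D_\ell:=-\Delta+W_\ell,\qquad \ell\in\R.
\end{equation}
The proof in \cite{HK2}, which builds on \cite{HK1} and is surveyed in \cite{HK3}, first counts by Floquet theory the eigenvalues below the gap in two periodic boxes. It concludes that an eigenvalue crosses $E$ when one box is stretched into the other. The gap is then used to localize the eigenfunction at the dislocation, and one passes to an infinite strip and from there to the plane. Finally, the ergodic theorem finds a copy of the dislocation inside $V_\theta$ for all but countably many small angles, and a separate approximation argument deals with the others.

We also use a periodic box of variable length, but three changes remove most of this work.
\begin{enumerate}
\item The box may be stretched by any amount. No exact count is then needed, since a long box has room for many disjoint test functions of energy below $E$.
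\item We extend the eigenfunction periodically and use a cut-off which equals $1$ on a \emph{whole period cell}. It then does not matter where the eigenfunction is concentrated. This replaces the localization and the passage through the strip.
\item The dislocation $W_\ell$ appears in $V_\theta$ at the explicit height $\lfloor\ell/\theta\rfloor$, for every small $\theta$. There are no exceptional angles.
\end{enumerate}

The idea behind (1) is due to Hempel, Kohlmann, Stautz and Voigt \cite[Section 3]{HKSV}. They treat dislocations of non-periodic potentials on a tube, and combine it with Dirichlet decoupling, exponential decay estimates and a correction for spurious boundary eigenvalues; none of these is needed here. Cutting off a bounded solution to obtain an approximate eigenfunction is the classical argument of Shnol, and (3) reflects the familiar picture of a tilt boundary as a row of dislocations at distance about $1/\theta$ \cite{ReSh}. Finer information on the dislocation problem itself, such as the exact spectral flow, can be found in \cite{Kor,HK1,Dr,G1,G2}. We use no result from these papers.

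Section \ref{disl} constructs approximate eigenfunctions of $D_\ell$, and Section \ref{rot} moves them into the grain boundary. This completes the proof of Theorem \ref{main}. Section \ref{ext} contains three supplements.

Apart from basic properties of the Laplacian on $\R^2$ and on a flat torus, we need only the min-max principle \cite[Section XIII.1]{RS} and the inequality
\begin{equation}\label{spec}
\dist(E,\sigma(A))\,\norm{w}\le\norm{(A-E)w},\qquad w\in D(A),
\end{equation}
which holds for every self-adjoint operator $A$ by the spectral theorem.

\section{The dislocation problem on a torus and in the plane}\label{disl}

For an integer $n\ge1$ and a real number $\ell>0$, let $P_{\ell,n}$ be the operator $-\Delta+V$ on the rectangle $(0,\ell)\times(0,n)$ with periodic boundary conditions. Equivalently, $P_{\ell,n}=-\Delta+U$ on the torus $T:=\R^2/(\ell\Z\times n\Z)$, with domain $W^{2,2}(T)$, where
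\[
U(x,y):=V\bigl(x-\ell\lfloor x/\ell\rfloor,\,y\bigr).
\]
The seam of the torus is a dislocation: by the definitions,
\begin{equation}\label{seam}
U(x,y)=W_\ell(x,y),\qquad |x|<\ell .
\end{equation}
The operator $P_{\ell,n}$ has compact resolvent. For fixed $n$, we denote its eigenvalues, repeated according to multiplicity, by $\la_1(\ell)\le\la_2(\ell)\le\dots\to\infty$.

\begin{lemma}\label{box}
Let $E>E_0$. For every sufficiently large $n\in\N$ there is a real number $\ell\ge n$ such that $E$ is an eigenvalue of $P_{\ell,n}$.
\end{lemma}

\begin{proof}
Rescaled to the unit square, $P_{\ell,n}$ has the quadratic form
\begin{equation}\label{form}
\int_0^1\!\!\int_0^1\Bigl(\ell^{-2}|\partial_sf|^2+n^{-2}|\partial_tf|^2+V(\ell s,nt)|f|^2\Bigr)\,ds\,dt
\end{equation}
on the fixed domain $W^{1,2}(\R^2/\Z^2)$. The coefficients are continuous in $\ell$ with respect to the supremum norm. By min-max, each $\la_j(\ell)$ is continuous in $\ell$.

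Since $E>E_0$ and $C_c^\infty(\R^2)$ is a core of $H$, there is $\phi\in C_c^\infty(\R^2)$ with $\langle(H-E)\phi,\phi\rangle<0$. After an integer translation, $\supp\phi\subset(0,p)^2$ for some $p\in\N$. Let $n\ge p$, and choose $j$ with $\la_j(n)>E$. The $j$ functions $\phi(x-in,y)$, $i=0,\dots,j-1$, have disjoint supports in $(0,jn)\times(0,n)$. Hence the Rayleigh quotient of $P_{jn,n}$ is less than $E$ on their span, and $\la_j(jn)<E$ by min-max. The intermediate value theorem gives $\ell\in(n,jn)$ with $\la_j(\ell)=E$.
\end{proof}

The strip in \eqref{seam} is two periods wide. This leaves room to cut off an eigenfunction while keeping one full period of it.

\begin{proposition}\label{quasi}
Let $E>E_0$ and $\eps>0$. Then there are $\ell>0$ and a compactly supported $w\in W^{2,2}(\R^2)$ with $\norm{w}\ge1$ and $\norm{(D_\ell-E)w}<\eps$.
\end{proposition}

\begin{proof}
Take $n$ and $\ell\ge n$ as in Lemma \ref{box}, and let $u$ be a normalized eigenfunction of $P_{\ell,n}$ for the eigenvalue $E$. We regard $u$ as a periodic function in $W^{2,2}_{\rm loc}(\R^2)$ which solves $-\Delta u+Uu=Eu$. On every period cell $Z$, that is, on every translate of $(0,\ell)\times(0,n)$, we have
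\[
\int_Z|u|^2=1,\qquad \int_Z|\nabla u|^2=\int_Z(E-U)|u|^2\le E+\norm{V}_\infty=:K^2 .
\]
Fix $g\in C_c^\infty((-1,1)^2)$ with $g=1$ on $[-\frac12,\frac12]^2$, and put
\[
\chi(x,y):=g(x/\ell,\,y/n),\qquad w:=\chi u .
\]
Since $\chi=1$ on a period cell, $\norm{w}\ge1$. The support of $\chi$ lies in $(-\ell,\ell)\times(-n,n)$, which consists of four period cells, and $U=W_\ell$ there by \eqref{seam}. Moreover, $\ell\ge n\ge1$ implies $|\nabla\chi|,|\Delta\chi|\le c/n$, where $c$ depends only on $g$. Therefore
\begin{equation}\label{err}
\norm{(D_\ell-E)w}=\norm{2\nabla\chi\cdot\nabla u+u\,\Delta\chi}\le\frac{(4K+2)\,c}{n},
\end{equation}
which is less than $\eps$ if $n$ was chosen large enough.
\end{proof}

\section{The rotation problem as the angle tends to zero}\label{rot}

At height $k$ on the $y$-axis, the rotation displaces the left lattice by about $k\theta$ horizontally, but only by about $k\theta^2/2$ vertically. We should therefore look for $W_\ell$ at height $\ell/\theta$.

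\begin{proof}[Proof of Theorem \ref{main}]
Fix $E>E_0$ and $\eps>0$, and take $\ell$ and $w$ from Proposition \ref{quasi}. Let $k=k_\theta:=\lfloor\ell/\theta\rfloor$. As $k$ is an integer, the periodicity of $V$ gives
\begin{equation}\label{shift}
V_\theta(x,y+k)=\begin{cases}V(x,y),&x\ge0,\\
V\bigl(M_{-\theta}(x,y)+(k\sin\theta,\;k\cos\theta-k)\bigr),&x<0.\end{cases}
\end{equation}
As $\theta\downarrow0$, the matrix $M_{-\theta}$ tends to the identity, $k\sin\theta\to\ell$, and $|k\cos\theta-k|\le\ell\theta/2\to0$. Hence
\begin{equation}\label{conv}
V_\theta(x,y+k_\theta)\to W_\ell(x,y),\qquad\text{uniformly on }\supp w .
\end{equation}
The translates $w_\theta(x,y):=w(x,y-k_\theta)$ thus satisfy
\[
\norm{(R_\theta-E)w_\theta}\to\norm{(D_\ell-E)w}<\eps,\qquad \norm{w_\theta}\ge1 .
\]
By \eqref{spec}, $\dist(E,\sigma(R_\theta))<\eps$ for all sufficiently small $\theta>0$.

For uniformity in $E$, choose finitely many points of $(a,b)$ such that every $E\in(a,b)$ is within $\eps/2$ of one of them. Apply what we have just proved to each of these points, with $\eps/2$ in place of $\eps$.
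\end{proof}

\section{Extensions and further remarks}\label{ext}

The following supplements are not needed for Theorem \ref{main}. They show what else the argument gives.

\medskip
(1) \emph{Bounded potentials.} Theorem \ref{main} holds for every real, $\Z^2$-periodic $V\in L_\infty(\R^2)$, and in particular for muffin tin potentials of finite height. Indeed, continuity of $V$ was used only twice.

In \eqref{form}, the function $V(\ell s,nt)$ is still continuous in $\ell$ with values in $L_2((0,1)^2)$. The Sobolev inequality gives
\[
\Bigl|\int h|f|^2\Bigr|\le\norm{h}_{L_2}\norm{f}_{L_4}^2\le C\norm{h}_{L_2}\norm{f}_{W^{1,2}}^2 .
\]
So the form \eqref{form} is continuous in $\ell$, uniformly on the unit ball of $W^{1,2}$, and the $\la_j$ are continuous as before. In \eqref{conv}, the convergence now holds in $L_2(\supp w)$, because rigid motions act continuously on $L_{2,\rm loc}(\R^2)$. This suffices since $w\in W^{2,2}(\R^2)\subset L_\infty(\R^2)$.

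\medskip
(2) \emph{A rate.} Since the height $k_\theta$ is explicit, an upper bound on $\ell$ makes Theorem \ref{main} quantitative.

\begin{proposition}
Let $V$ be Lipschitz-continuous and let $E_0<a<b<\infty$. There is a constant $C$ such that $\dist(E,\sigma(R_\theta))\le C\sqrt\theta$ for all $E\in(a,b)$ and all $0<\theta<\pi/2$.
\end{proposition}

\begin{proof}
In the proof of Lemma \ref{box}, choose $\phi$ and $p$ for the energy $a$, and let $n\ge p$. The periodic Laplacian on $(0,n)^2$ has the eigenvalues $(2\pi|m|/n)^2$, $m\in\Z^2$. By min-max there is therefore $c_1\in\N$, independent of $n$, such that $\la_j(n)>b$ for $j:=c_1n^2$. With $q:=4p^2c_1$, the rectangle $(0,qn)\times(0,n)$ has room for $\lfloor qn/p\rfloor\lfloor n/p\rfloor\ge j$ integer translates of $\phi$ with disjoint supports. Hence $\la_j(qn)<a$, and Lemma \ref{box} holds with $n\le\ell\le qn$ for every $E\in(a,b)$.

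On $\supp w$ we have $|(x,y)|\le2\ell$. For $x<0$, the argument of $V$ in \eqref{shift} thus differs from $(x+\ell,y)$ by at most
\[
2\ell\theta+|k\sin\theta-\ell|+|k\cos\theta-k|
\le2\ell\theta+\Bigl(\theta+\frac{\ell\theta^2}{6}\Bigr)+\frac{\ell\theta}{2}\le4\ell\theta .
\]
If $L$ is the Lipschitz constant of $V$, then \eqref{spec} and \eqref{err} give
\[
\dist(E,\sigma(R_\theta))\le\frac{(4K+2)\,c}{n}+4Lqn\theta,\qquad K^2\le b+\norm{V}_\infty .
\]
Now take $n:=p\lceil\theta^{-1/2}\rceil$.
\end{proof}

(3) \emph{Density of surface states.} Let $\nu_\theta(I,N)$ be the number of eigenvalues in $I$, counted with multiplicity, of $-\Delta+V_\theta$ on $(-N,N)^2$ with Dirichlet boundary conditions. In \cite[Theorem 3.1]{HK2}, a lower bound of order $N$ is proved for small angles outside a countable set, and the authors remark that their argument does not seem to reach the other angles. We follow their use of disjoint translates, with the pigeonhole principle in place of ergodicity, and obtain the bound for all small angles.

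\begin{proposition}
Let $V$ be continuous, $E_0<a<b<\infty$ and $\eps>0$. There are $\theta_\eps>0$ and $\gamma>0$ such that
\[
\liminf_{N\to\infty}\frac{\nu_\theta(I,N)}{N}\ge\gamma
\]
for all $0<\theta<\theta_\eps$ and all intervals $I\subset(a,b)$ of length greater than $\eps$.
\end{proposition}

\begin{proof}
There are finitely many intervals $(E-\delta,E+\delta)\subset(a,b)$ such that every admissible $I$ contains one of them. It suffices to treat one such interval. By Section \ref{rot} there are $n$ and $\ell\ge n$ such that, for all small $\theta$, the function $w_\theta$ is supported in $(-\ell,\ell)\times(k_\theta-n,k_\theta+n)$ and satisfies $\norm{(R_\theta-E)w_\theta}<\frac\delta2\norm{w_\theta}$.

Choose $r\in\N$ such that $|V(z)-V(z')|\le\delta/2$ whenever $|z-z'|\le\sqrt2/r$, and put $\omega:=2n(\sin\theta,\cos\theta)$. Divide $\R^2/\Z^2$ into $r^2$ squares of side $1/r$. For $J\in\N$, one of these squares contains $m\omega$ for at least $J/r^2$ of the indices $m=0,\dots,J-1$. Subtracting the smallest such index from each of them, we find at least $J/r^2$ integers $m\in[0,J)$ with $\dist(m\omega,\Z^2)\le\sqrt2/r$. For these $m$, \eqref{Vtheta} gives
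\[
|V_\theta(x,y+2nm)-V_\theta(x,y)|\le\delta/2,\qquad(x,y)\in\R^2 .
\]
The corresponding translates $v=w_\theta(x,y-2nm)$ therefore satisfy $\norm{(R_\theta-E)v}<\delta\norm{v}$. Their supports are disjoint and $R_\theta$ is local, so this inequality holds for every $v\ne0$ in their span. For large $N$ and $J:=\lfloor(N-k_\theta)/(2n)\rfloor$, all the supports lie in $(-N,N)^2$. By the spectral theorem, $\nu_\theta((E-\delta,E+\delta),N)\ge J/r^2$, and we may take $\gamma=1/(2nr^2)$.
\end{proof}

\begin{thebibliography}{HKSV}

\bibitem[Dr]{Dr} A.~Drouot, \emph{The bulk-edge correspondence for continuous dislocated systems}, arXiv:1810.10603.

\bibitem[G1]{G1} D.~Gontier, \emph{Edge states in ordinary differential equations for dislocations}, arXiv:1908.01377.

\bibitem[G2]{G2} D.~Gontier, \emph{Edge states for second order elliptic operators in a channel}, arXiv:2102.00275.

\bibitem[HK1]{HK1} R.~Hempel and M.~Kohlmann, \emph{A variational approach to dislocation problems for periodic Schr\"odinger operators}, J. Math. Anal. Appl. \textbf{381} (2011); arXiv:1009.3581.

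\bibitem[HK2]{HK2} R.~Hempel and M.~Kohlmann, \emph{Spectral properties of grain boundaries at small angles of rotation}, J. Spectr. Theory \textbf{1} (2011), 197--219; arXiv:1009.4039.

\bibitem[HK3]{HK3} R.~Hempel and M.~Kohlmann, \emph{Dislocation problems for periodic Schr\"odinger operators and mathematical aspects of small angle grain boundaries}, arXiv:1101.5526.

\bibitem[HKSV]{HKSV} R.~Hempel, M.~Kohlmann, M.~Stautz and J.~Voigt, \emph{Bound states for nano-tubes with a dislocation}, J. Math. Anal. Appl. \textbf{431} (2015); arXiv:1412.6420.

\bibitem[Kor]{Kor} E.~Korotyaev, \emph{Lattice dislocations in a 1-dimensional model}, Comm. Math. Phys. \textbf{213} (2000), 471--489.

\bibitem[ReSh]{ReSh} W.~T.~Read and W.~Shockley, \emph{Dislocation models of crystal grain boundaries}, Phys. Rev. \textbf{78} (1950), 275--289.

\bibitem[RS-IV]{RS} M.~Reed and B.~Simon, \emph{Methods of Modern Mathematical Physics IV: Analysis of Operators}, Academic Press, New York, 1978.

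\end{thebibliography}

\end{document}
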